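\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Maximum Principle for the Diederich-Fornaess Index]{A Maximum Principle for the Diederich-Fornaess Index and Good Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrington proved that a smooth, bounded, pseudoconvex domain with a family of good vector fields has Diederich-Fornaess Index $1$, and has the corresponding exterior property, provided that its infinite type points are covered by admissible leaves. We give a short proof of the full theorem. Perron's method replaces the construction of weight functions around the leaves by a computation at a single point.
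\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Bergman Projection of a smooth, bounded, pseudoconvex domain $\Omega\subset\C^n$ is called globally regular if it preserves $C^\infty(\overline\Omega)$. By work of Barrett \cite{Bar92} and Christ \cite{Chr96}, this fails on the worm domain \cite{DiFo77a}. Boas and Straube showed that it holds when there is a family of good vector fields, that is, of transverse fields which nearly commute with $\dbar$ in the normal direction \cite{BoSt91,BoSt93,BoSt99}. Another approach uses the Diederich-Fornaess Index \cite{DiFo77b}: the supremum of those $\eta\in(0,1)$ for which some smooth defining function $\rho$ makes $-(-\rho)^\eta$ plurisubharmonic on $\Omega$. Index $1$, together with a quantitative condition on the defining functions, also gives global regularity \cite{Koh99,Har11}.

Harrington \cite{Har17} connected the two approaches. He proved that good vector fields force the index to be $1$ when the infinite type points are covered by certain pieces of complex manifolds, called admissible leaves (Theorem \ref{thm:main} below). The main task is to find a weight function satisfying a differential inequality on $\partial\Omega$. He builds one explicitly. A primitive of D'Angelo's form on each leaf is extended by Whitney's theorem. An induction involving many interdependent constants and nested neighborhoods then produces a weight with prescribed bounds around the closure of each leaf, and these weights are patched together.

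The purpose of this paper is to give a simpler proof. We take the upper envelope $v$ of all functions that satisfy the inequality wherever they are nonnegative. A global weight exists if $v\equiv\infty$. The envelope obeys a maximum principle, which it keeps when restricted to a leaf. If $v$ were finite somewhere on a leaf, we could violate this principle at one point, using a quadratic Taylor polynomial of the primitive. Thus we need no extension theorem, no weights around whole leaves, and no comparison of constants between leaves. The same argument covers the finite type points, and it treats the two sides of $\partial\Omega$ at once. The only substantial results we quote are those of D'Angelo and Catlin on finite type points, both of which are also used in \cite{Har17}.

We know of no proof of the full theorem other than Harrington's. The boundary formulas for the index due to Liu \cite{Liu17a}, Yum \cite{Yum19}, and Adachi and Yum \cite{AdYu20} can replace its last step, the passage from a weight to a defining function, but they do not supply the weight. Our Lemma \ref{lem:index} is this known step, with a short direct proof. Other criteria for index $1$ are given in \cite{Liu17b,AbHa18,DaMo21}.

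We keep several ideas from \cite{Har17}: the inequality for the weight, its stability under regularized maxima, the form of the barriers in Remark \ref{rem:barriers}, and the construction of the primitive as a limit of logarithms, which adapts \cite{BoSt93}. Lemma \ref{lem:perron} is a version of Ishii's form of Perron's method \cite{Ish87}, \cite[Section 4]{CIL92}. The link between strict solutions of a degenerate elliptic inequality and the maximum principle is the subject of \cite{BCPR15}. Restriction by penalization, used in Lemma \ref{lem:restriction}, is also familiar from viscosity theory; see \cite{HaLa14}. Our contribution is to apply these methods to the present problem.

The proof uses less than is assumed. As a result, it also covers the pinched annuli with an interior cone condition, whose index was left open in \cite[Section 7]{Har17}.

\begin{cor}\label{cor:pinched}
Let $\Omega\subset\C^n$ be a smooth, bounded, pseudoconvex domain whose set of infinite type points is $\overline D\times\{0\}\subset\C\times\C^{n-1}$ in some holomorphic coordinates near that set. Here $D$ is a bounded, simply connected domain that is smoothly bounded except at $0\in\partial D$. Suppose that $D$ has finite diameter in its path metric and that $\overline D$ misses a real interval $(-r,0)$. Then both conclusions of Theorem \ref{thm:main} hold.
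\end{cor}

Section \ref{sec:statement} states the theorem. Section \ref{sec:primitive} finds the primitive, Section \ref{sec:weights} proves the maximum principle, and Section \ref{sec:global} completes the proof. Section \ref{sec:examples}, which is not needed for the theorem, proves the corollary.

\section{Statement of Main Result}\label{sec:statement}

Throughout, $\Omega\subset\C^n$ is a smooth, bounded, pseudoconvex domain, $K\subset\partial\Omega$ is its set of points of infinite D'Angelo type, and $\delta$ is the signed distance to $\partial\Omega$, negative in $\Omega$. We identify $L\in\C^n$ with the constant vector field $\sum L^j\,\partial/\partial z_j$ and write
\[
H_u(L,Y)=\sum_{j,k}\frac{\partial^2u}{\partial z_j\partial\bar z_k}L^j\bar Y^k,\qquad H_u(L)=H_u(L,L).
\]
The next two definitions are those of \cite{Har17}; only the word ``sparse'' is ours.

\begin{defn}\label{defn:fields}
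A \textbf{family of good vector fields} consists of a constant $C>0$ and, for each $\eps>0$, a smooth $(1,0)$ vector field $X_\eps$ on a neighborhood of $K$ such that
\[
C^{-1}<|X_\eps\delta|<C,\qquad|\arg X_\eps\delta|<\eps,\qquad|\partial\delta([X_\eps,\partial/\partial\bar z_j])|<\eps\quad(1\le j\le n).
\]
\end{defn}

\begin{defn}\label{defn:leaf}
Call a set $S\subset\C^k$ containing $0$ \textbf{sparse} if, for all $M,r>0$, there are $R\in(0,r)$ and a smooth function $\lambda$ near $S\cap\overline{B(0,R)}$ with $0\le\lambda\le1$ and $H_\lambda(L)\ge MR^{-2}|L|^2$.

An \textbf{admissible leaf} of dimension $0$ is a set $\{p\}\subset K$ for which the translate $K-p$ is sparse. An admissible leaf of dimension $m$, $1\le m\le n-1$, is a set $V\subset K$ for which there are an open set $U\supset V$ and a holomorphic map $f:U\to\C^{n-m}$ with these properties:
\begin{enumerate}
\item $V$ lies in $\tilde V:=f^{-1}(0)$.
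\item $\partial f$ has rank $n-m$ on $V$.
\item $f(K\cap U)$ is sparse.
\item $K\cap\tilde V=\overline{V^\circ}$, where $V^\circ$ is the interior of $V$ in $\tilde V$.
\item Each $p\in V$ has a neighborhood $U_p$ and a constant $C_p$ such that all $z,w\in U_p\cap V^\circ$ can be joined in $U_p\cap V^\circ$ by a smooth curve of length at most $C_p|z-w|$.
\item $\overline V\setminus V$ has finitely many components, each the closure of an admissible leaf of dimension less than $m$.
\end{enumerate}
\end{defn}

Note that $V^\circ$ is a complex manifold and that $\overline V=\overline{V^\circ}=K\cap\tilde V$.

\begin{thm}[{\cite[Theorem 2.11]{Har17}}]\label{thm:main}
Suppose that $\Omega$ has a family of good vector fields and that each point of $K$ lies in an admissible leaf. Then:
\begin{enumerate}
\item The Diederich-Fornaess Index of $\Omega$ is $1$.
\item For each $0<\eta<1$ there are a smooth defining function $\rho$ and a neighborhood $U$ of $\overline\Omega$ such that $\rho^{1/\eta}$ is strictly plurisubharmonic on $U\setminus\overline\Omega$.
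\end{enumerate}
\end{thm}

The last set is written $\Omega^c\cap U$ in \cite{Har17}. The boundary must be excluded, since the Hessian of $\rho^{1/\eta}$ vanishes there when $\eta<1/2$.

\begin{rem}\label{rem:finite}
We quote two facts about finite type. First, $K$ is compact \cite{DAn82}. Second, Property $(P)$ holds locally at each $p\in\partial\Omega\setminus K$ \cite{Cat84,Cat87}: there is $R_0>0$ such that, for every $A>0$, some smooth $\lambda$ near $\partial\Omega\cap\overline{B(p,R_0)}$ satisfies $0\le\lambda\le1$ and $H_\lambda(L)\ge A|L|^2$. In particular, $\partial\Omega-p$ is sparse.
\end{rem}

\begin{rem}\label{rem:barriers}
Say that a set $S\ni0$ \textbf{has barriers} if, for some arbitrarily small radii $R>0$, there is a smooth plurisubharmonic function $\mu$ near $S\cap\overline{B(0,R)}$ with
\begin{equation}\label{eq:barrier}
\mu\le1,\qquad\mu(0)\ge0,\qquad\mu\le-1\ \text{ on }S\cap\partial B(0,R).
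\end{equation}
Sparse sets have barriers: take $M=2$ and $\mu(w)=\lambda(w)-2|w|^2/R^2$. This is all we use about them.
\end{rem}

\section{Primitives on Admissible Leaves}\label{sec:primitive}

Near $\partial\Omega$, let $N=4\sum_j\frac{\partial\delta}{\partial\bar z_j}\frac{\partial}{\partial z_j}$, so that $N\delta=1$. Define a $(1,0)$-form $\omega$ and D'Angelo's real form $\alpha$ by
\[
\omega(L)=H_\delta(L,N),\qquad\alpha=\omega+\bar\omega.
\]
A vector $L$ is \textbf{null} at $p\in\partial\Omega$ if $L\delta=0$ and $H_\delta(L)=0$ at $p$. The $(1,0)$ tangent vectors of a complex manifold in $\partial\Omega$ are null. By pseudoconvexity and the Cauchy-Schwarz inequality, a null vector is $H_\delta$-orthogonal to every complex tangent vector $Y-(Y\delta)N$. Hence
\begin{equation}\label{eq:null}
H_\delta(L,Y)=\omega(L)\,\overline{Y\delta}\qquad\text{for null $L$ and all }Y\in\C^n.
\end{equation}
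In this section $V$ is an admissible leaf of positive dimension, and all forms are pulled back to the regular part of $\tilde V$.

\begin{lem}\label{lem:primitive}
If $\Omega$ has a family of good vector fields, then there is a bounded, smooth, real function $h$ on $V^\circ$ with $dh=\alpha$.
\end{lem}

\begin{proof}
For $\eps<\pi$ let $h_\eps=\log X_\eps\delta$, with the principal branch. For $L$ tangent to $V^\circ$, \eqref{eq:null} gives
\[
\bar Lh_\eps=\frac{H_\delta(X_\eps,L)-\partial\delta([X_\eps,\bar L])}{X_\eps\delta}=\overline{\omega(L)}+O(\eps|L|).
\]
The $h_\eps$ are uniformly bounded, so along some sequence $\eps\to0$ they have a weak$^*$ limit $h$ in $L^\infty(V^\circ)$. It satisfies $\dbar h=\bar\omega$ as a distribution, and it is real because $|\im h_\eps|<\eps$. Therefore $dh=\alpha$, and so $h$ is smooth.
\end{proof}

\begin{lem}\label{lem:taylor}
Any real $h$ with $dh=\alpha$ on $V^\circ$ extends continuously to $V$. For each $p\in V$ there is a smooth real function $P$ near $p$ in $\C^n$ such that
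\[
\partial P-\omega=O(|z-p|^2)\ \text{ on }\tilde V,\qquad h-P=O(|z-p|^3)\ \text{ on }V.
\]
\end{lem}

\begin{proof}
By property (5), $h$ is Lipschitz on each $U_p\cap V^\circ$. Since $V^\circ$ is dense in $V$, it extends. We have $d\alpha=0$ on $V^\circ$, and hence at $p$. So in real coordinates $x$ on $\tilde V$ centered at $p$,
\[
\alpha=\sum_j\Big(a_j+\sum_kb_{jk}x_k\Big)dx_j+O(|x|^2)\qquad\text{with }b_{jk}=b_{kj}.
\]
Let $P$ be any smooth extension of $h(p)+\sum a_jx_j+\frac12\sum b_{jk}x_jx_k$. Then $dP-\alpha=O(|x|^2)$, which gives the first estimate. Points $z,w\in V^\circ$ within a small distance $s$ of $p$ are joined in $V^\circ$ by a curve of length $O(s)$, and along it $d(h-P)=O(s^2)$. Thus $(h-P)(z)-(h-P)(w)=O(s^3)$. By continuity this holds for $z,w\in V$, and we take $w=p$.
\end{proof}

\section{Weight Functions and the Maximum Principle}\label{sec:weights}

Fix $t>0$ and a sign $\sigma=\pm1$, which will select a side of $\partial\Omega$. For a smooth real function $\varphi$, define a Hermitian form $Q\varphi$ by
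\[
Q\varphi(L)=\re\bar L\big(\theta_\varphi(L)\big)-t|\theta_\varphi(L)|^2,\qquad\theta_\varphi=\partial\varphi+\sigma\omega.
\]
The first term equals $H_\varphi(L)+\sigma\re\bar L(\omega(L))$. It also equals $\re\dbar\theta_\varphi(\bar L,L)$, so for $L$ tangent to a complex submanifold, $Q\varphi(L)$ depends only on the pullback of $\theta_\varphi$.

We call $\varphi$ \textbf{good} at $p\in\partial\Omega$ if $Q\varphi$ is positive definite on $\C^n$ at $p$. This condition is open in $p$, and it involves only the first and second derivatives of $\varphi$ at $p$. We call $\varphi$ \textbf{acceptable} on a compact set $A\subset\partial\Omega$ if it is smooth near $A$ and negative at each point of $A$ where it is not good. Set
\[
v(z)=\sup\{\varphi(z):\varphi\text{ is acceptable on }\partial\Omega\},\qquad z\in\partial\Omega.
\]
Negative constants are acceptable, so $v$ is a lower semicontinuous function with values in $[0,\infty]$.

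\begin{lem}\label{lem:perron}
The envelope $v$ has the following properties.
\begin{enumerate}
\item If $g$ is continuous and $g<v$ on a compact set $A\subset\partial\Omega$, then some function acceptable on $\partial\Omega$ exceeds $g$ on $A$.
\item If $\psi$ is good at $p$, then $v-\psi$ does not have a finite local minimum at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be smooth and convex with $\chi(x)=\max(x,0)$ for $|x|\ge\eps$, and put $\varphi\vee\psi=\varphi+\chi(\psi-\varphi)$. This lies between $\max(\varphi,\psi)$ and $\max(\varphi,\psi)+\eps$. With $s=\chi'(\psi-\varphi)\in[0,1]$ we have $\theta_{\varphi\vee\psi}=(1-s)\theta_\varphi+s\theta_\psi$, so the convexity of $\chi$ and of $|\cdot|^2$ gives
\[
Q(\varphi\vee\psi)\ge(1-s)Q\varphi+sQ\psi.
\]
Where $\varphi\vee\psi$ is not good, one of the two functions therefore has a positive coefficient and is not good. That function is within $2\eps$ of $\varphi\vee\psi$ there. An acceptable function is bounded above by a negative constant on the compact set where it is not good. Hence, if $\varphi$ and $\psi$ are acceptable on a compact set, so is $\varphi\vee\psi$ for small $\eps$. Now (1) follows by taking a finite cover of $A$.

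Suppose that (2) fails. Subtract $|z-p|^4$ from $\psi$ to make the minimum strict, and choose a small ball $B$ about $p$ with $\psi$ good on $\partial\Omega\cap\overline B$. After adding a constant, $\psi(p)>v(p)$ and $\psi<v$ on $\partial\Omega\cap\partial B$. By (1), some acceptable $\varphi$ exceeds $\psi$ on $\partial\Omega\cap\partial B$, so $\varphi\vee\psi=\varphi$ near that set for small $\eps$. The function equal to $\varphi\vee\psi$ in $B$ and to $\varphi$ elsewhere is then acceptable on $\partial\Omega$. It exceeds $v$ at $p$, a contradiction.
\end{proof}

Barriers allow us to restrict this principle to the zero set of a holomorphic map.

\begin{lem}\label{lem:restriction}
Let $E\subset\partial\Omega$ be compact, with $v=\infty$ on $\partial\Omega\setminus E$. Let $f:U\to\C^k$ be holomorphic, let $p\in Z:=E\cap f^{-1}(0)$, and suppose that $f(E\cap U)$ has barriers. If $\psi$ is good at $p$, then $(v-\psi)|_Z$ does not have a finite local minimum at $p$.
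\end{lem}

\begin{proof}
Suppose that it does. After subtracting $|z-p|^4$ and a constant from $\psi$, there is a ball $B\Subset U$ about $p$ such that $\psi$ is good on $E\cap\overline B$, and $u=v-\psi$ vanishes at $p$ and is positive on the rest of $Z\cap\overline B$. Fix $0<\gamma\le1/(6t)$ so small that
\[
u>3\gamma\ \text{ on }Z\cap\partial B,\qquad Q\psi-6\gamma t^2|\theta_\psi|^2>0\ \text{ on }E\cap\overline B.
\]
Let $A=\{z\in E\cap\overline B:|f(z)|\le R\}$. For all small $R$, lower semicontinuity and compactness give $u>-\gamma/2$ on $A$ and $u>3\gamma$ on $A\cap\partial B$. Choose such an $R$ for which there is a barrier $\mu$, and set $\kappa=\gamma e^{\mu\circ f}$ near $A$.

Since $\kappa<3\gamma$ and $\log\kappa$ is plurisubharmonic, $H_\kappa(L)\ge|L\kappa|^2/(3\gamma)$. Hence
\begin{align*}
Q(\psi+\kappa)(L)&\ge Q\psi(L)+\frac{|L\kappa|^2}{6\gamma}-2t|\theta_\psi(L)||L\kappa|\\
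&\ge Q\psi(L)-6\gamma t^2|\theta_\psi(L)|^2,
\end{align*}
so $\psi+\kappa$ is good on $A$.

By \eqref{eq:barrier}, $u-\kappa$ is at most $-\gamma$ at $p$. It is positive on $A\cap\partial B$, and it exceeds $-\gamma/2-\gamma/e>-\gamma$ at points of $A$ with $|f|=R$. Its minimum over $A$ is thus attained at a point $q\in B$ with $|f(q)|<R$. Because $v=\infty$ off $E$, the function $v-(\psi+\kappa)$ has a finite local minimum on $\partial\Omega$ at $q$. This contradicts Lemma \ref{lem:perron}.
\end{proof}

\section{The Global Construction}\label{sec:global}

\begin{lem}\label{lem:weight}
Under the hypotheses of Theorem \ref{thm:main}, for each $t>0$ and $\sigma=\pm1$ there is a smooth function $\varphi$ near $\partial\Omega$ that is good at every point of $\partial\Omega$.
\end{lem}

\begin{proof}
It suffices to show that $v\equiv\infty$. Lemma \ref{lem:perron}(1) then gives an acceptable function that is positive on $\partial\Omega$, and hence good there.

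At any $p\in\partial\Omega$, the function $M|z-p|^2$ is good for large $M$. If $p\notin K$, Remark \ref{rem:finite} lets us apply Lemma \ref{lem:restriction} with $E=\partial\Omega$ and $f(z)=z-p$. Since $Z=\{p\}$, the conclusion is that $v(p)=\infty$. From now on we may therefore take $E=K$. The same argument then gives $v=\infty$ on leaves of dimension $0$.

We show by induction on the dimension that $v=\infty$ on the closure of every leaf. Let $V$ have positive dimension. By property (6), $v=\infty$ on $\overline V\setminus V$. Take $h$ from Lemmas \ref{lem:primitive} and \ref{lem:taylor}, choose $\eps>0$ with $4t\eps\max_K|z|^2<1$, and set
\[
g=v+\sigma h-2\eps|z|^2\ \text{ on }V,\qquad g=\infty\ \text{ on }\overline V\setminus V.
\]
Since $h$ is bounded and continuous on $V$, the function $g$ is lower semicontinuous on the compact set $\overline V=K\cap f^{-1}(0)$. If $v$ is finite somewhere on $V$, then $g$ attains a finite minimum at some $p\in V$. With $P$ from Lemma \ref{lem:taylor}, put
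\[
\psi=-\sigma P+2\eps|z|^2-\eps|z-p|^2+M|f|^2.
\]
On $V$ we have $v-\psi=g+\eps|z-p|^2+O(|z-p|^3)$, so $(v-\psi)|_{\overline V}$ has a finite local minimum at $p$.

On the other hand, the pullback of $\partial P-\omega$ to $\tilde V$ vanishes to second order at $p$. So at $p$, for nonzero $L\in\ker\partial f(p)$,
\[
Q\psi(L)=\eps|L|^2-4t\eps^2\Big|\sum_jL^j\bar p_j\Big|^2>0.
\]
The term $M|f|^2$ contributes exactly $M|\partial f(L)|^2$ to $Q\psi(L)$ at $p$, for every $L\in\C^n$. Hence $\psi$ is good at $p$ for large $M$, contradicting Lemma \ref{lem:restriction}. This completes the induction, and the leaves cover $K$.
\end{proof}

It remains to pass from the weight to a defining function.

\begin{lem}\label{lem:index}
Let $a>0$, $a\ne1$, let $\sigma$ be the sign of $a-1$, and let $t=a/|a-1|$. If $\varphi$ is good on $\partial\Omega$ and $\rho=e^{\sigma\varphi}\delta$, then $u=\sigma|\rho|^a$ is strictly plurisubharmonic near $\partial\Omega$ on the side $\{\sigma\delta>0\}$.
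\end{lem}

\begin{proof}
Consider the Hermitian form
\begin{equation}\label{eq:F}
\begin{split}
F(z,L)&=H_\delta\big(L-(L\delta)N\big)\\
&=H_\delta(L)-2\re\big(\omega(L)\overline{L\delta}\big)+H_\delta(N)|L\delta|^2.
\end{split}
\end{equation}
With $\pi$ the nearest point projection onto $\partial\Omega$, write $F(z,L)=F(\pi z,L)+\delta(z)G(z,L)$, where $G$ is smooth. Pseudoconvexity says that $F(\pi z,L)\ge0$. We claim that
\begin{equation}\label{eq:G}
G(p,L)+|\omega(L)|^2=\bar L(\omega(L))\qquad\text{if $L$ is null at }p.
\end{equation}
Indeed, $F(\pi z,L)$ has a minimum at $z=p$, so $G=\bar NF$ there. Put $T=\bar N(H_\delta(L))$. Since $L\delta=0$ and $\bar N(L\delta)=\omega(L)$ at $p$, differentiating \eqref{eq:F} gives
\[
G=T-\omega(L)\overline{N(L\delta)}-|\omega(L)|^2.
\]
Differentiating $\omega(L)=H_\delta(L,N)$, and then using \eqref{eq:null} and $N\delta\equiv1$, gives
\[
\bar L(\omega(L))=T+H_\delta(L,[L,N])=T-\omega(L)\overline{N(L\delta)}.
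\]
This proves \eqref{eq:G}.

Where $\sigma\delta>0$, put $x=L\delta/\delta$, $y=x-\omega(L)$ and $\theta=\theta_\varphi(L)$. Then $L\log|\rho|=y+\sigma\theta$, and
\[
\frac{H_u(L)}{a|u|}=H_\varphi(L)+\sigma\Big(\frac{H_\delta(L)}{\delta}-|x|^2+a|y+\sigma\theta|^2\Big).
\]
Substitute for $H_\delta(L)$ from \eqref{eq:F}, and complete the square using
\[
\sigma\big(a|y+\sigma\theta|^2-|y|^2\big)=|a-1|\,|y+t\theta|^2-t|\theta|^2.
\]
The result is the identity
\begin{multline}\label{eq:identity}
\frac{H_u(L)}{a|u|}=\frac{F(\pi z,L)}{|\delta|}+|a-1|\,|y+t\theta|^2-|\delta|H_\delta(N)|x|^2\\
+\Big[H_\varphi(L)+\sigma\big(G(z,L)+|\omega(L)|^2\big)-t|\theta|^2\Big].
\end{multline}
The bracket is continuous up to $\partial\Omega$, and by \eqref{eq:G} it equals $Q\varphi(L)$ on null vectors.

If the lemma fails, there are points $z_k\to p\in\partial\Omega$ with $\sigma\delta(z_k)>0$ and unit vectors $L_k\to L$ at which \eqref{eq:identity} is nonpositive. The bracket, $\omega(L_k)$ and $\theta$ stay bounded. The first term is nonnegative, and for large $k$ the next two add up to at least $\frac12|a-1||x_k|^2-O(1)$. So both $x_k$ and $F(\pi z_k,L_k)/|\delta(z_k)|$ are bounded. It follows that $L\delta(p)=0$ and $F(p,L)=0$, that is, $L$ is null at $p$. Moreover, the third term tends to $0$. In the limit we get $Q\varphi(L)\le0$ at $p$, a contradiction.
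\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\eta<1$. Apply Lemmas \ref{lem:weight} and \ref{lem:index}, and extend $\rho$ from a small neighborhood of $\partial\Omega$ to a global defining function. The choice $a=1/\eta$ proves (2).

For $a=\eta$, the function $u=-(-\rho)^\eta$ is plurisubharmonic on $\{-3c<u<0\}$ for some $c>0$. Let $\chi$ be smooth, convex and nondecreasing, constant on $(-\infty,-2c]$, and equal to the identity on $[-c,\infty)$. Then $\chi\circ u$ is smooth, negative and plurisubharmonic on $\Omega$. The function $\tilde\rho=-(-\chi\circ u)^{1/\eta}$ agrees with $\rho$ near $\partial\Omega$, so it extends to a smooth defining function, and $-(-\tilde\rho)^\eta=\chi\circ u$. This proves (1).
\end{proof}

\section{Examples}\label{sec:examples}

The proof used sparseness only through barriers, and the vector fields only through the conclusion of Lemma \ref{lem:primitive}. Both can be checked directly for a pinched annulus.

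\begin{proof}[Proof of Corollary \ref{cor:pinched}]
Let $w$ be the given coordinates and $p$ the point $w=0$. For $0<R<r$, the function
\[
\mu(w)=1-4\re\big(w_1/R+4^{-4}\big)^{1/4}
\]
is pluriharmonic near $K\cap\{|w|\le R\}$, where we use the principal branch. It satisfies \eqref{eq:barrier} because $\re\zeta^{1/4}\ge|\zeta|^{1/4}/\sqrt2$. As before, $v=\infty$ off $K$, and Lemma \ref{lem:restriction} with $E=K$ and $f=w$ gives $v(p)=\infty$.

Now let $V=K\setminus\{p\}$ and $f=(w_2,\dots,w_n)$. Properties (1), (2), (4) and (5) of Definition \ref{defn:leaf} hold, and $f(K)=\{0\}$ has the barrier $\mu=0$. By \eqref{eq:G}, $\bar L(\omega(L))$ is real for null $L$, which means that $d\alpha(\bar L,L)=0$. So $\alpha$ is closed on the curve $V^\circ=D\times\{0\}$, as is known from \cite{BoSt93}. It has a primitive since $D$ is simply connected, and the primitive is bounded since $D$ has finite path diameter. The inductive step of Lemma \ref{lem:weight} now gives $v=\infty$ on $V$, and the rest of the proof is unchanged.
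\end{proof}

The examples at the end of \cite{Har17} have $K=\{0\}\times S\subset\C^2$, where
\[
S=\big\{z\in\C:|z-1|^{4(k-j)}(|z|^2-1)^{2j}\le(2\im z)^{2k}+s|z-1|^{4k}\big\}
\]
for integers $k\ge j>0$ and $0<s<1$. Under $z=\frac{i\zeta-1}{i\zeta+1}$, the set $S\setminus\{1\}$ corresponds to the smoothly bounded, simply connected region $(\im\zeta)^{2j}\le(\re\zeta)^{2k}+s$. This region omits $i$, so $S$ is bounded. Each of its interior points is joined to $0$ by one vertical and one horizontal segment. These have uniformly bounded spherical length, so the interior of $S$ has finite path diameter. Finally, real points $z\ne1$ near $1$ correspond to large imaginary $\zeta$, and so lie outside $S$. By Corollary \ref{cor:pinched}, all of these domains have Diederich-Fornaess Index $1$.

We do not know whether good vector fields imply index $1$ without any hypothesis on $K$.

\begin{thebibliography}{99}

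\bibitem{AbHa18} M. Abdulsahib and P. S. Harrington, \emph{Hartogs domains and the Diederich-Forn{\ae}ss index}, arXiv:1809.02662.

\bibitem{AdYu20} M. Adachi and J. Yum, \emph{Diederich-Fornaess and Steinness indices for abstract CR manifolds}, arXiv:2003.01330.

\bibitem{Bar92} D. E. Barrett, \emph{Behavior of the Bergman projection on the Diederich-Forn{\ae}ss worm}, Acta Math. \textbf{168} (1992).

\bibitem{BCPR15} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta, and L. Rossi, \emph{Maximum principle and generalized principal eigenvalue for degenerate elliptic operators}, arXiv:1310.3192.

\bibitem{BoSt91} H. P. Boas and E. J. Straube, \emph{Sobolev estimates for the $\dbar$-Neumann operator on domains in $\C^n$ admitting a defining function that is plurisubharmonic on the boundary}, Math. Z. \textbf{206} (1991).

\bibitem{BoSt93} H. P. Boas and E. J. Straube, \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\dbar$-Neumann problem}, J. Geom. Anal. \textbf{3} (1993).

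\bibitem{BoSt99} H. P. Boas and E. J. Straube, \emph{Global regularity of the $\dbar$-Neumann problem: a survey of the $L^2$-Sobolev theory}, Several Complex Variables, MSRI Publ. 37, Cambridge Univ. Press, 1999.

\bibitem{Cat84} D. Catlin, \emph{Global regularity of the $\dbar$-Neumann problem}, Proc. Sympos. Pure Math. 41, Amer. Math. Soc., 1984.

\bibitem{Cat87} D. Catlin, \emph{Subelliptic estimates for the $\dbar$-Neumann problem on pseudoconvex domains}, Ann. of Math. \textbf{126} (1987).

\bibitem{Chr96} M. Christ, \emph{Global $C^\infty$ irregularity of the $\dbar$-Neumann problem for worm domains}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{CIL92} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992).

\bibitem{DaMo21} G. M. Dall'Ara and S. Mongodi, \emph{The core of the Levi distribution}, arXiv:2109.04763.

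\bibitem{DAn82} J. P. D'Angelo, \emph{Real hypersurfaces, orders of contact, and applications}, Ann. of Math. \textbf{115} (1982).

\bibitem{DiFo77a} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977).

\bibitem{DiFo77b} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977).

\bibitem{Har11} P. S. Harrington, \emph{Global regularity for the $\dbar$-Neumann operator and bounded plurisubharmonic exhaustion functions}, Adv. Math. \textbf{228} (2011).

\bibitem{Har17} P. S. Harrington, \emph{The Diederich-Fornaess index and good vector fields}, arXiv:1705.05815.

\bibitem{HaLa14} F. R. Harvey and H. B. Lawson, Jr., \emph{The restriction theorem for fully nonlinear subequations}, Ann. Inst. Fourier \textbf{64} (2014).

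\bibitem{Ish87} H. Ishii, \emph{Perron's method for Hamilton-Jacobi equations}, Duke Math. J. \textbf{55} (1987).

\bibitem{Koh99} J. J. Kohn, \emph{Quantitative estimates for global regularity}, Analysis and Geometry in Several Complex Variables, Birkh\"auser, 1999.

\bibitem{Liu17a} B. Liu, \emph{The Diederich-Forn{\ae}ss index I: for domains of non-trivial index}, arXiv:1701.00293.

\bibitem{Liu17b} B. Liu, \emph{The Diederich-Forn{\ae}ss index II: for domains of trivial index}, arXiv:1701.07418.

\bibitem{Yum19} J. Yum, \emph{CR-invariance of the Steinness index}, arXiv:1908.01214.

\end{thebibliography}
\end{document}
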